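\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\dd}{\partial}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\Rate}{\operatorname{Rate}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\xra}{\xrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

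\begin{document}

\title[Slopes over Koszul algebras]
{Slopes over commutative Koszul algebras\\ from syzygies of the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avramov, Conca, and Iyengar that
compares the slope of a quotient $R$ of a commutative Koszul algebra $Q$ with
the Backelin rate of $R$. The bounds on the slope, and the description as
products of the classes attaining the upper bound, are read off the long exact
sequences of $\Tor^Q(k,-)$ defined by the syzygies of $k$ over $R$. A brief
Frobenius argument supplies the statements involving codimension.
\end{abstract}

\maketitle

Let $Q$ be a commutative algebra over a field $K$ that is \emph{standard
graded}, that is, generated by finitely many elements of degree one. Write
$Q_+$ for its homogeneous maximal ideal and $k$ for $Q/Q_+$. The largest degree
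of a minimal $i$th syzygy of a finitely generated graded $Q$-module $M$ is
\[
t_i^Q(M)=\sup\{j\mid \Tor_i^Q(k,M)_j\ne0\}\,.
\]
The growth of these numbers is measured by the \emph{regularity} and the
\emph{slope}:
\[
\reg_QM=\sup_{i\ge0}\{t_i^Q(M)-i\}
\quad\text{and}\quad
\slope_QM=\sup_{i\ge1}\frac{t_i^Q(M)-t_0^Q(M)}{i}\,.
\]
The algebra $Q$ is \emph{Koszul} if $t_i^Q(k)\le i$ for all $i$. Its
\emph{rate}, introduced by Backelin \cite{Ba1}, is the number
$\Rate Q=\slope_QQ_+$.

Our purpose is to give a simpler proof of the following result of Avramov,
Conca, and Iyengar \cite{ACI}.

\begin{mtheorem}
Let $Q$ be a finitely generated commutative Koszul $K$-algebra, let
$J\subseteq(Q_+)^2$ be a non-zero homogeneous ideal, and set $R=Q/J$ and
$c=\Rate R$.
\begin{enumerate}[\rm(1)]
\item
There are inequalities $\max\{c,2\}\le\slope_QR\le c+1$. If $\pd_QR$ is finite,
then $c<\slope_QR$.
\item
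If $t_i^Q(R)=(c+1)i$ for some $i\ge1$, then $t_h^Q(R)=(c+1)h$ for
$1\le h\le i$, and $i\le\rank_k(J/Q_+J)_{c+1}$.
\item
If $\pd_QR$ is finite and $i>\dim Q-\dim R$, then $t_i^Q(R)<(c+1)i$.
\item
One has $\reg_QR\le c\cdot\pd_QR$. For a standard graded polynomial ring $Q$,
this is an equality precisely when $J$ is generated by a $Q$-regular sequence
of forms of degree $c+1$.
\end{enumerate}
\end{mtheorem}

In \cite{ACI} the slope is bounded by means of a change-of-rings spectral
sequence and the smallness of the map $Q\to R$. The extremal case is analyzed
with minimal models, using two structure theorems about them. Parts (3) and (4)
then call on theorems of Peskine and Szpiro, of Bruns, and of Wiebe. None of
these results is quoted in the proof below.

We work instead with one family of long exact sequences, set up in
Section~\ref{sec:syz}. Read in one direction they give the lower bound in (1).
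Read in the other, in Section~\ref{sec:top}, they give the upper bound. Their
maps are linear over the algebra $\Tor^Q(k,R)$, so the same diagram chase shows
that each class attaining the bound is a sum of products of classes in
$\Tor_1^Q(k,R)$. This is the main simplification. Section~\ref{sec:codim}
contains a direct proof of the case of Bruns' theorem that is needed; a reader
content to quote that theorem may skip the proof. The pieces are assembled in
Section~\ref{sec:proof}.

The degree of an element means its internal degree, and maps of graded modules
preserve it. We set $\sup\varnothing=-\infty$, and a graded component whose
index is not an integer is zero.

\section{Syzygies of the residue field}
\label{sec:syz}

In this section and the next one, $Q$, $J$, $R$, and $c$ are as in the Main
Theorem. For a graded $R$-module $M$ we abbreviate
\[
T_i(M)=\Tor_i^Q(k,M)\,,\qquad\text{and we set}\qquad A_i=T_i(R)\,.
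\]
Thus $A_0=k$ and $A_1\cong J/Q_+J$. We first recall the classical products on
$\Tor$.

\begin{chunk}
\label{products}
For quotient algebras $B$ and $B'$ of $Q$, the homological product makes
$\Tor^Q(B,B')$ a bigraded algebra, natural in $B$ and in $B'$, and strictly
skew-commutative for the homological degree; see \cite[Ch.\,XI, \S4]{CE} and
\cite[\S2.3]{Av}.

Concretely, if $X$ is a DG algebra resolution of $k$ over $Q$, as constructed
by Tate \cite{Ta}, then $T(M)=\HH(M\otimes_QX)$ is a right module over
$A=\HH(R\otimes_QX)$. An exact sequence of $R$-modules yields one of DG modules
over $R\otimes_QX$. Hence all maps in its long exact sequence, including the
connecting maps, are $A$-linear.
\end{chunk}

\begin{chunk}
\label{syzygies}
Let $G$ be the minimal graded free resolution of $k$ over $R$, and let $M_n$ be
the $n$th syzygy of $k$, so that $M_0=k$, $M_1=R_+$, and $G_0=R$. For $n\ge0$
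the exact sequence $0\to M_{n+1}\to G_n\to M_n\to0$ induces exact sequences
\begin{equation}
\label{eq:les}
T_{i+1}(M_n)\xra{\delta}T_i(M_{n+1})\xra{\iota}T_i(G_n)\to
T_i(M_n)\xra{\delta}T_{i-1}(M_{n+1})\,.
\end{equation}
They have the following properties.
\begin{enumerate}[\quad\rm(a)]
\item
The map $\delta\colon T_1(M_n)\to T_0(M_{n+1})$ is surjective and
$T_0(G_n)\cong T_0(M_n)$, because $M_{n+1}\subseteq R_+G_n$. In particular,
$t_0^Q(M_n)=t_n^R(k)$.
\item
As $G_n$ is free, $T_i(G_n)=T_0(G_n)\otimes_kA_i$. So the image of $T_i(G_n)$ in
$T_i(M_n)$ is $T_0(M_n)\cdot A_i$, and $t_i^Q(G_n)=t_n^R(k)+t_i^Q(R)$.
\item
The composite $T_i(G_1)\to T_i(M_1)\xra{\iota}A_i$ is zero. Indeed, it is
induced by the differential $G_1\to G_0$, whose entries lie in $R_+$, and $R_+$
annihilates $A_i$.
\end{enumerate}
By definition, $c$ is the least number that satisfies
\begin{equation}
\label{eq:rate}
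t_n^R(k)\le c(n-1)+1\quad\text{for all}\quad n\ge1\,.
\end{equation}
The condition $0\ne J\subseteq(Q_+)^2$ implies that $R$ is not a polynomial
ring, so $M_2\ne0$. It follows that $t_2^R(k)\ge2$, and hence $c\ge1$.
\end{chunk}

\begin{proposition}
\label{prop:lower}
One has $c\le s$, where $s=\sup_{i\ge1}\{(t_i^Q(R)-1)/i\}$.
\end{proposition}

\begin{proof}
We may assume $s<\infty$. Note that $s\ge1$, since $t_1^Q(R)\ge2$. We prove by
induction on $n\ge1$ that
\[
t_i^Q(M_n)\le s(i+n-1)+1\quad\text{for all}\quad i\ge0\,.
\]
The case $i=0$ is the assertion, by \ref{syzygies}(a).

Let $n=1$. We have $t_0^Q(M_1)=1$. For $i\ge1$, the sequence \eqref{eq:les} and
the Koszul property of $Q$ give $t_i^Q(M_1)\le\max\{i+1,t_i^Q(R)\}\le si+1$.

Assume that the inequalities hold for some $n\ge1$. By \ref{syzygies}(a) we
have $t_0^Q(M_{n+1})\le t_1^Q(M_n)\le sn+1$. For $i\ge1$, from \eqref{eq:les}
and \ref{syzygies}(b) we get
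\begin{align*}
t_i^Q(M_{n+1})&\le\max\{t_{i+1}^Q(M_n)\,,\,t_n^R(k)+t_i^Q(R)\}\\
&\le\max\{s(i+n)+1\,,\,s(n-1)+1+si+1\}=s(i+n)+1\,.\qedhere
\end{align*}
\end{proof}

With the symmetric algebra of $Q_1$ in place of $Q$, the proposition and
Hilbert's syzygy theorem show that $c$ is finite.

The inequality $c\le s$ is obtained in \cite{ACI} from a spectral sequence. The
induction above follows the pattern used by Conca, De Negri, and Rossi
\cite[\S3]{CDR} to compare regularities over a ring and its quotient.

\section{Classes of maximal degree}
\label{sec:top}

In this section we read \eqref{eq:les} in the opposite direction. Set
\[
V=(A_1)_{c+1}\cong(J/Q_+J)_{c+1}\,.
\]
Let $V^i\subseteq A_i$ be the span of the products of $i$ elements of $V$, with
$V^0=k$.

\begin{theorem}
\label{thm:top}
For every $i\ge0$ one has
\[
t_i^Q(R)\le(c+1)i\quad\text{and}\quad (A_i)_{(c+1)i}=V^i\,.
\]
\end{theorem}

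\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Let $i\ge1$ and let
$x\in A_i$ be a non-zero homogeneous element of degree $j\ge(c+1)i$. We must
show that $j=(c+1)i$ and $x\in V^i$. The argument takes place in the diagram
\[
A_i\xleftarrow{\ \iota\ }T_i(M_1)\xra{\ \delta\ }T_{i-1}(M_2)
\xra{\ \delta\ }T_{i-2}(M_3)\,.
\]

The last space vanishes in degree $j$. For $i=1$ this is trivial. In general,
\eqref{eq:les} and \ref{syzygies}(b) give
$t_h^Q(M_n)\le\max\{t_n^R(k)+t_h^Q(R),\,t_{h-1}^Q(M_{n+1})\}$. Iterating this
inequality, and then using \eqref{eq:rate} and the induction hypothesis, we get
\begin{align*}
t_{i-2}^Q(M_3)&\le\max_{0\le h\le i-2}\{t^R_{i+1-h}(k)+t_h^Q(R)\}\\
&\le\max_{0\le h\le i-2}\{c(i-h)+1+(c+1)h\}<(c+1)i\le j\,.
\end{align*}

Since $Q$ is Koszul and $j>i$, the image of $x$ in $T_i(k)$ is zero. Thus
$x=\iota(y)$ for some $y\in T_i(M_1)_j$. We have just seen that
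$\delta\delta(y)=0$, so $\delta(y)$ lies in $T_0(M_2)\cdot A_{i-1}$ by
\eqref{eq:les} and \ref{syzygies}(b). In view of \ref{syzygies}(a), we can
write
\[
\delta(y)=\sum_l\delta(v_l)\,x_l
\]
with homogeneous elements $v_l\in T_1(M_1)$ and $x_l\in A_{i-1}$, such that
$\delta(v_l)\ne0$, $x_l\ne0$, and $\deg v_l+\deg x_l=j$. As $\delta$ is
$A$-linear, it annihilates $y-\sum_lv_lx_l$. This element therefore comes from
$T_i(G_1)$, so $\iota$ annihilates it by \ref{syzygies}(c). We conclude that
\[
x=\sum_l\iota(v_l)\,x_l\,.
\]
The sum is not empty, because $x\ne0$. For each $l$ we have
\[
\deg v_l=\deg\delta(v_l)\le t_2^R(k)\le c+1
\quad\text{and}\quad
\deg x_l\le(c+1)(i-1)\,.
\]
These degrees add up to $j\ge(c+1)i$, so equalities hold throughout. Hence
$j=(c+1)i$ and $\iota(v_l)\in V$, while $x_l\in V^{i-1}$ by induction. Thus
$x\in V^i$.
\end{proof}

When $Q$ is a polynomial ring the inequality in the theorem is due to Backelin
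\cite{Ba2}, and for Koszul $R$ also to Kempf \cite[Lemma 4]{Ke}. Short proofs
of the inequality in that setting were given by Bruns, Conca, and R\"omer
\cite[\S2]{BCR} and, for Koszul $R$, by Conca \cite[\S2]{Co}. The iterated
estimate for $t_{i-2}^Q(M_3)$ is a standard one; see \cite[Lemma 2.2]{BCR}. The
equality $(A_i)_{(c+1)i}=V^i$ is from \cite[\S3]{ACI}. The proofs of it known
to us, there and, in special cases, in \cite[Theorem 4.1]{ACI2} and
\cite[Theorem 3.3]{BHI}, count monomials in a minimal model.

\section{Products and codimension}
\label{sec:codim}

In this section $Q$ is any standard graded $K$-algebra, and $R=Q/J$ for a
homogeneous ideal $J\subseteq Q_+$.

\begin{proposition}
\label{prop:codim}
If $\pd_QR$ is finite and $(\Tor_1^Q(k,R))^i\ne0$ for some $i\ge1$, then
$i\le\dim Q-\dim R$.
\end{proposition}

The proof uses Grothendieck's theorems on local cohomology
\cite[3.5.7]{BH}: for $\fm=R_+$ and a finitely generated $R$-module $N$ one has
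$\HH^a_\fm(N)=0$ for $a>\dim N$, and $\HH_\fm^{\dim R}(R)\ne0$.

\begin{proof}
Let $F$ be the minimal graded free resolution of $R$ over $Q$. The map
\[
\HH(R\otimes_QF)=\Tor^Q(R,R)\longrightarrow\Tor^Q(k,R)=k\otimes_QF
\]
is a homomorphism of algebras by \ref{products}. It is surjective in
homological degree $1$, because $\dd(F_1)=J$, so it is non-zero in homological
degree $i$. We may therefore choose homogeneous bases of the modules in $F$ so
that
\begin{equation}
\label{eq:e}
\text{some basis element $e$ of $F_i$ satisfies $\dd(e)\in JF_{i-1}$.}
\end{equation}
We set $d=\dim R$ and deduce from \eqref{eq:e} alone that $d+i\le\dim Q$.

\emph{Positive characteristic.}
Let $I$ be an injective resolution of $R$ over itself, and let $L=\Gamma_\fm(I)$
be its $\fm$-torsion subcomplex. As $\HH^d(L)=\HH^d_\fm(R)\ne0$, there is a
cocycle $\xi\in L^d$ that is not a coboundary. Choose a power $q$ of the
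characteristic with $\fm^q\xi=0$. Let $F'$ be the base change of $F$ along the
endomorphism $a\mapsto a^q$ of $Q$. It has the same bases as $F$, and its
differential $\dd'$ is obtained by raising all matrix entries to the $q$th
power. Hence
\[
\dd'(F')\subseteq(Q_+)^qF'\quad\text{and}\quad\dd'(e)\in JF'\,.
\]
By the first inclusion, the map $F'\to L$ that sends $e$ to $\xi$ and all other
basis elements to $0$ is a cocycle in $\Hom_Q(F',L)^{d+i}$. By the second one,
and since $JL=0$, evaluation at $e$ is a map $\Hom_Q(F',L)\to L$ that commutes
with differentials. It takes our cocycle to $\xi$, so that cocycle is not a
coboundary.

Set $C=\Hom_Q(F',R)$; this is a bounded complex of finite free $R$-modules. The
complex $\Hom_Q(F',I)$ is an injective resolution of $C$, and its $\fm$-torsion
subcomplex is $\Hom_Q(F',L)$. We have thus proved $\HH^{d+i}_\fm(C)\ne0$. The
long exact sequences defined by the truncations of $C$ now yield an integer $h$
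with $\HH_\fm^{d+i-h}(\HH^h(C))\ne0$. Consequently, some prime ideal $\fp$ of
$Q$ satisfies
\[
\HH^h(C)_\fp\ne0\quad\text{and}\quad d+i-h\le\dim Q/\fp\,.
\]
The complex $F_\fp$ is homotopy equivalent to a free complex of length
$\pd_{Q_\fp}R_\fp$. So is $F'_\fp$, because Frobenius base change commutes with
localization and preserves homotopy equivalences. Using the
Auslander--Buchsbaum formula, we get
\[
h\le\pd_{Q_\fp}R_\fp\le\depth Q_\fp\le\height\fp\,.
\]
It follows that $d+i\le\dim Q/\fp+\height\fp\le\dim Q$.

\emph{Characteristic zero.}
A presentation of $Q$, the matrices of $\dd$, and the relations expressing
$\dd^2=0$ and $\dd(e)\in\dd(F_1)\cdot F_{i-1}$ involve finitely many elements of
$K$. They generate a subring $\Lambda$, over which we get a graded algebra
$Q_\Lambda$ and a complex $F_\Lambda$ of graded free $Q_\Lambda$-modules that
become $Q$ and $F$ after tensoring with $K$. Set $R_\Lambda=\HH_0(F_\Lambda)$.
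The $Q_\Lambda$-module $\HH_{>0}(F_\Lambda)$ is finitely generated and vanishes
after tensoring with $K$. After inverting one non-zero element of $\Lambda$ we
may assume that it is zero and, by generic freeness \cite[14.4]{Ei}, that
$Q_\Lambda$ and $R_\Lambda$ are free over $\Lambda$.

Let $\kappa$ be the residue field of $\Lambda$ at a maximal ideal; it is finite.
The augmented complex $F_\Lambda\to R_\Lambda\to0$ is a bounded exact complex of
free $\Lambda$-modules, so it stays exact after tensoring with $\kappa$. Thus
$\kappa\otimes_\Lambda F_\Lambda$ is a finite minimal resolution of
$\kappa\otimes_\Lambda R_\Lambda$ over $\kappa\otimes_\Lambda Q_\Lambda$, and it
satisfies \eqref{eq:e}. These two algebras have the same Hilbert functions, and
hence the same dimensions, as $R$ and $Q$. The preceding case now applies.
\end{proof}

The proposition is a case of a theorem of Bruns \cite{Br}, which has the bound
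$\grade_QR$ and rests on the order ideal theorem of Evans and Griffith
\cite{EG}. Playing Frobenius against local cohomology, and reducing to positive
characteristic, are methods that go back to Peskine and Szpiro \cite{PS}; see
also Roberts \cite{Ro} and Hochster \cite{Ho}. The argument above adapts them to
the statement at hand.

\section{Slope and regularity}
\label{sec:proof}

In this section we return to the notation of Sections \ref{sec:syz} and
\ref{sec:top}.

\begin{chunk}
\begin{proof}[Proof of the Main Theorem]
As $t_0^Q(R)=0$, we have $\slope_QR=\sup_{i\ge1}\{t_i^Q(R)/i\}$.

(1) Theorem \ref{thm:top} gives $\slope_QR\le c+1$, and $t_1^Q(R)\ge2$ gives
$\slope_QR\ge2$. By Proposition \ref{prop:lower},
\[
c\le\sup_{i\ge1}\frac{t_i^Q(R)-1}{i}\le\slope_QR\,.
\]
When $\pd_QR$ is finite the supremum is attained, so the second inequality is
strict.

(2) By Theorem \ref{thm:top}, the equality $t_i^Q(R)=(c+1)i$ is equivalent to
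$V^i\ne0$. That condition implies $V^h\ne0$ for $1\le h\le i$. It also implies
$i\le\rank_kV$, since $V^i$ is a quotient of $\bigwedge^i_kV$ by
\ref{products}.

(3) Proposition \ref{prop:codim} gives $V^i\subseteq(A_1)^i=0$, so
$t_i^Q(R)<(c+1)i$ by Theorem~\ref{thm:top}.

(4) Set $p=\pd_QR$. Theorem \ref{thm:top} gives $t_i^Q(R)-i\le ci$ for every
$i$, whence $\reg_QR\le cp$. Now let $Q$ be a polynomial ring. If $J$ is
generated by a regular sequence of forms of degree $c+1$, then the Koszul
complex shows that $\reg_QR=cp$.

Conversely, assume $\reg_QR=cp$. As $c>0$, this forces $t_p^Q(R)=(c+1)p$, so
$V^p\ne0$. Choose forms $f_1,\dots,f_p\in J$ of degree $c+1$ whose classes have
a non-zero product in $A_p$, and set $R'=Q/(f_1,\dots,f_p)$. By naturality, that
product is the image of an element of $(T_1(R'))^p$ under the map
$\rho\colon T_p(R')\to T_p(R)$. Proposition \ref{prop:codim}, applied to $R'$,
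yields $p\le\dim Q-\dim R'$, so $f_1,\dots,f_p$ is a $Q$-regular sequence. Thus
$T_p(R')$ has rank one, and the non-zero map $\rho$ is injective.

Set $N=J/(f_1,\dots,f_p)$. The exact sequence
\[
0=T_{p+1}(R)\to T_p(N)\to T_p(R')\xra{\ \rho\ }T_p(R)
\]
shows that $T_p(N)=0$, so $\pd_QN<p$. On the other hand, $\Ext_Q^h(N,Q)=0$ for
$h<p$, because $N$ is annihilated by a $Q$-regular sequence of length $p$. If
$N$ were non-zero, this would fail for $h=\pd_QN$. Hence $J=(f_1,\dots,f_p)$.
\end{proof}
\end{chunk}

We close by recording how little of the Koszul hypothesis the upper bound
needs.

\begin{chunk}
The proof of Theorem \ref{thm:top} uses that hypothesis once, to see that for
$i\ge1$ the map $A_i\to\Tor_i^Q(k,k)$ vanishes in degrees at least $(c+1)i$.
The composite of this map with $\Tor_i^Q(k,k)\to\Tor_i^R(k,k)$ factors through
$\Tor_i^R(k,R)=0$. So the same proof applies when $Q$ is only standard graded
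and $Q\to R$ is \emph{small}, meaning that $\Tor^Q(k,k)\to\Tor^R(k,k)$ is
injective. This recovers \cite[Theorem 3.1]{ACI} as well.
\end{chunk}

\end{document}
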